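\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\md}{\mathrm{mod}}

\begin{document}

\title[Short proofs for partitions with prescribed perimeter]{Short proofs of two theorems on integer partitions with prescribed perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Xiong and Yan showed that repetitions of parts and even parts are equidistributed over the partitions of a given perimeter. They also showed that, over these partitions, differences less than $d$ between consecutive parts are in total at least as numerous as parts not congruent to $1$ modulo $d+1$. We prove each theorem by a short direct count in which the positions of the relevant parts along the boundary are fixed in advance. Neither count needs a recurrence, a rational generating function or a map between partitions. We also give an induction-free proof of the bijective strengthening of the second theorem.
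\end{abstract}

\maketitle

\section{Introduction}

An \emph{integer partition} $\la$ is a nonempty list $\la_1\geq\la_2\geq\cdots\geq\la_{\ell(\la)}$ of positive integers, its \emph{parts}. Its largest hook length
$$
\Gamma(\la)=\la_1+\ell(\la)-1
$$
is known as its \emph{perimeter}. Throughout, $n$ and $d$ are positive integers, $[n]=\{1,\ldots,n\}$, and $\cH_n$ is the set of partitions of perimeter $n$.

By a theorem of Euler, partitions into odd parts and partitions into distinct parts are equinumerous when the sum of the parts is prescribed. Straub~\cite[Theorem~1.4]{Str} discovered that one may prescribe the perimeter instead.

\begin{theorem}[Straub]\label{thm:S}
In $\cH_n$, the partitions with no even part and those with no repeated part are equinumerous.
\end{theorem}

Fu and Tang~\cite[Theorem~2.15]{FT} extended this to every modulus.

\begin{theorem}[Fu--Tang]\label{thm:FT}
In $\cH_n$, the partitions whose parts are all congruent to $1$ modulo $d+1$ and those whose consecutive parts all differ by at least $d$ are equinumerous.
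\end{theorem}

Lin, Xiong and Yan~\cite{LXY} counted how often a partition violates these conditions, using the statistics
\begin{align*}
\dif_d(\la)&=|\{1\leq i<\ell(\la):\la_i-\la_{i+1}<d\}|,\\
\md'_d(\la)&=|\{1\leq i\leq\ell(\la):\la_i\not\equiv1\pmod{d+1}\}|.
\end{align*}
Thus $\rep:=\dif_1$ counts repetitions of parts and $\even:=\md'_1$ counts even parts. Our aim is to give simpler proofs of their two main results~\cite[Theorems~3 and~4]{LXY}. The first reduces to Theorem~\ref{thm:S} at $t=0$.

\begin{theorem}[Lin--Xiong--Yan]\label{thm:equi}
For all $n\geq1$,
$$
\sum_{\la\in\cH_n}t^{\rep(\la)}=\sum_{\la\in\cH_n}t^{\even(\la)}.
$$
\end{theorem}

Three proofs appear in~\cite{LXY}: by a pair of recurrences, by generating functions, and by a recursive bijection. The closest later work is that of Gray, Payne, Swisher and Watson~\cite[Sec.~2]{GPSW}. To compare even part \emph{sizes} with repeated part \emph{sizes}, they define two block substitutions on boundary words and check that these are mutually inverse. Their maps are a non-recursive form of the bijection of~\cite{LXY} and its inverse, so they also yield Theorem~\ref{thm:equi}.

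Our proof constructs no such map. We encode partitions by their usual $01$-sequences, in which each $1$ stands for a part, and look at the letter just before a given $1$. \emph{Exactly one value of that letter makes the part a repetition, and exactly one makes it even.} The theorem then follows from the binomial theorem. This last step is the sieve method for partition identities, due to Cohen~\cite{Coh}, Remmel~\cite{Rem} and Wilf~\cite{Wil}. What appears to be new is to sieve over positions on the boundary instead of part sizes.

Looking at $d$ letters instead of one proves the second result.

\begin{theorem}[Lin--Xiong--Yan]\label{thm:ineq}
For all $n,d\geq1$,
$$
\sum_{\la\in\cH_n}\dif_d(\la)\geq\sum_{\la\in\cH_n}\md'_d(\la).
$$
\end{theorem}

The three proofs in~\cite{LXY} rest, respectively, on a positivity theorem for a rational function, an injection on labeled partitions, and a recursive bijection. Ours rests on the fact that $0,1,\ldots,d$ represent all residues modulo $d+1$.

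Section~\ref{sec:equi} treats Theorem~\ref{thm:equi}. Section~\ref{sec:ineq} treats Theorem~\ref{thm:ineq} and its bijective strengthening, and Section~\ref{sec:rem} records some by-products. No result quoted above is used in the proofs.

\section{A counting proof of Theorem~\ref{thm:equi}}\label{sec:equi}

Let $\Lambda_n$ be the set of $01$-sequences $w=w_0w_1\cdots w_n$ with $w_0=0$ and $w_n=1$. For $i\in[n]$, let $s_i$ be the number of $0$'s in $w_0\cdots w_{i-1}$. If $w_i=1$, we call $s_i$ the \emph{size} of this $1$. The following encoding, which traces the boundary of the Young diagram, is standard and is also used in~\cite{FT,GPSW,LXY}.

\begin{lemma}\label{lem:code}
Taking the sizes of the $1$'s as parts defines a bijection from $\Lambda_n$ to $\cH_n$.
\end{lemma}

\begin{proof}
A partition $\la$ with largest part $r$ and with $m_j$ parts equal to $j$ arises from exactly one sequence that starts with $0$ and ends with $1$, namely $01^{m_1}01^{m_2}\cdots01^{m_r}$. This sequence has $r+\ell(\la)=\Gamma(\la)+1$ letters.
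\end{proof}

Call a $1$ \emph{repeated} if it directly follows another $1$, and \emph{even} if its size is even. Let $R(w)$ and $E(w)$ be the sets of positions of the repeated and the even $1$'s. If $w$ encodes $\la$, then $\rep(\la)=|R(w)|$ and $\even(\la)=|E(w)|$. For instance, $w=001001101$ encodes $(5,4,4,2)$, with $R(w)=\{6\}$ and $E(w)=\{2,5,6\}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:equi}}]
We claim that, for every $S\subseteq[n]$,
\begin{equation}\label{eq:key}
|\{w\in\Lambda_n:S\subseteq R(w)\}|=|\{w\in\Lambda_n:S\subseteq E(w)\}|.
\end{equation}
Both sides vanish if $1\in S$, so let $1\notin S$. Either condition requires $w_i=1$ for all $i\in S$. It then only has to be tested at those $i\in S$ with $i-1\notin S$, because a $1$ that directly follows another $1$ is repeated and has the same size as that $1$.

Choose the remaining letters $w_j$, $j\in[n-1]\setminus S$, from left to right. If $j+1\notin S$, both values are allowed. If $j+1\in S$, then, whatever the earlier letters are, exactly one value of $w_j$ makes $w_{j+1}$ repeated and exactly one makes it even. The two sides of~\eqref{eq:key} are therefore the same power of $2$.

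Now multiply~\eqref{eq:key} by $(t-1)^{|S|}$ and sum over $S$. Since $\sum_{S\subseteq T}(t-1)^{|S|}=t^{|T|}$, we obtain $\sum_w t^{|R(w)|}=\sum_w t^{|E(w)|}$.
\end{proof}

\begin{example}
Let $n=5$ and $S=\{4\}$. The letters $w_1,w_2$ are free and the underlined letter $w_3$ is forced:
$$
\begin{array}{lcccc}
S\subseteq R(w):&000\underline{1}11,&001\underline{1}11,&010\underline{1}11,&011\underline{1}11;\\[2pt]
S\subseteq E(w):&000\underline{0}11,&001\underline{1}11,&010\underline{1}11,&011\underline{0}11.
\end{array}
$$
\end{example}

\section{Two proofs of Theorem~\ref{thm:ineq}}\label{sec:ineq}

In this section all congruences are modulo $d+1$. For $w\in\Lambda_n$, put
\begin{align*}
D(w)&=\{i\in[n]:w_i=w_j=1\text{ for some $j$ with }0<i-j\leq d\},\\
M(w)&=\{i\in[n]:w_i=1\text{ and }s_i\not\equiv1\}.
\end{align*}
Two consecutive parts differ by the number of $0$'s between their $1$'s. Hence, if $w$ encodes $\la$, then $\dif_d(\la)=|D(w)|$ and $\md'_d(\la)=|M(w)|$.

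\subsection{A counting proof}\label{sec:count}
This time we fix a single position.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ineq}}]
Fix $i\in[n]$ and a suffix $w_i\cdots w_n$ with $w_i=w_n=1$, and let the $g=i-1$ letters $w_1,\ldots,w_{i-1}$ vary. We compare the number of choices for which $i\notin D(w)$ with the number for which $i\notin M(w)$.
\begin{itemize}
\item Let $g<d$. Only the choice $0^g$ gives $i\notin D(w)$, and the choice $1^g$ gives $i\notin M(w)$.
\item Let $g\geq d$, and fix the first $g-d$ of these letters. Only the completion $0^d$ gives $i\notin D(w)$. At least one completion gives $s_i\equiv1$, that is, $i\notin M(w)$, since the last $d$ letters can contain any number of $0$'s from $0$ to $d$.
\end{itemize}
So $i$ lies in $D(w)$ at least as often as it lies in $M(w)$. Summing over $i$ and over the suffixes gives $\sum_w|D(w)|\geq\sum_w|M(w)|$.
\end{proof}

\subsection{A bijective proof}
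The two main theorems are now proved. For completeness we also treat the stronger statement of~\cite[Sec.~3.3]{LXY}, which contains Theorem~\ref{thm:FT} as well as Theorem~\ref{thm:ineq}.

\begin{theorem}[Lin--Xiong--Yan]\label{thm:bij}
For all $n,d\geq1$, some permutation $\phi_d$ of $\cH_n$ satisfies
$$
\dif_d(\la)\geq\md'_d(\phi_d(\la))\qquad(\la\in\cH_n),
$$
where one side vanishes exactly when the other does, and where equality always holds if $d=1$.
\end{theorem}

The bijection is not new: the map $\Phi$ below is the inverse of the recursive map of~\cite{LXY}, and for $d=1$ it is the map $\psi$ of~\cite[Sec.~2]{GPSW}. We describe it one letter at a time, which makes the recursion and the inductive verifications unnecessary.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:bij}}]
Given $w\in\Lambda_n$, call a position $i\in[n]$ \emph{special} if $s_i\equiv1$. Here $s_i$ always refers to $w$. Define $v=\Phi(w)\in\Lambda_n$ by
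$$
v_i=\begin{cases}
1-w_i,&\text{if $i$ is special and $i<n$},\\
w_i,&\text{otherwise}.
\end{cases}
$$
Whether $i$ is special depends only on $w_0\cdots w_{i-1}$, so $w$ can be recovered from $v$ from left to right. Thus $\Phi$ is a permutation of $\Lambda_n$. We take $\phi_d=\Phi^{-1}$, transferred to $\cH_n$ by Lemma~\ref{lem:code}. It suffices to show that $M(w)\subseteq D(v)$, with equality if $M(w)=\emptyset$ or $d=1$.

Let $i\in M(w)$. Then $i$ is not special, so $v_i=1$. As position $1$ is special, there is a last special position $j<i$. Since none of $j+1,\ldots,i$ is special, we have $w_j=0$ and $s_i-s_j\leq d$. Hence $v_j=1$, and $v_{j+1}\cdots v_{i-1}=w_{j+1}\cdots w_{i-1}$ contains at most $d-1$ zeros. So at most $d-1$ zeros separate $v_i$ from the preceding $1$ of $v$, and $i\in D(v)$.

Suppose now that $i\in D(v)\setminus M(w)$. Then $i$ is special, since otherwise $w_i=v_i=1$ would put $i$ in $M(w)$. Choose $j$ with $v_j=1$ and $0<i-j\leq d$. If $j$ were special, we would have $w_j=0$ and so $1\leq s_i-s_j\leq d$, contradicting $s_i\equiv s_j$. Thus $j$ is not special and $w_j=1$, so $M(w)\neq\emptyset$. Moreover $s_{j+1}=s_j\not\equiv1$, so $i\neq j+1$, which forces $d\geq2$.
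\end{proof}

\begin{example}
Let $d=2$ and $w=000101$, which encodes $(4,3)$. The special positions are $1$ and $5$, so $v=010101$, which encodes $(3,2,1)$. Here $M(w)=\{3\}$ and $D(v)=\{3,5\}$.
\end{example}

\section{Further remarks}\label{sec:rem}

The two counting proofs give somewhat more than was stated.

\begin{enumerate}
\item By inclusion--exclusion, \eqref{eq:key} shows that the \emph{sets} $R(w)$ and $E(w)$ are equidistributed over $\Lambda_n$. The maximal intervals of $R(w)$ correspond to the part sizes occurring more than once, and those of $E(w)$ to the even part sizes that occur. So the numbers of repeated sizes and of even sizes are equidistributed over $\cH_n$. This analog of an identity in~\cite{Wil} is known~\cite[Sec.~4]{LXY}, \cite[Theorem~1.1]{GPSW}. It was remarked in~\cite{LXY} that Wilf's inclusion--exclusion approach did not seem to apply to it. The approach does apply once one sieves over positions.

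\item In Section~\ref{sec:count} there are $2^{\max(n-i-1,0)}$ suffixes for each $i$, and $s_i\equiv1\pmod{d+1}$ means that $d+1$ divides the number of $0$'s in $w_1\cdots w_{i-1}$. The difference between the two sides of Theorem~\ref{thm:ineq} is therefore
$$
\sum_{i=1}^n2^{\max(n-i-1,0)}\Biggl(\sum_{k\geq0}\binom{i-1}{k(d+1)}-2^{\max(i-1-d,0)}\Biggr).
$$
We showed that each bracket is nonnegative. It is $0$ for $i\leq d+2$ and $d-1$ for $i=d+3$. Together with Theorem~\ref{thm:equi}, this shows that the inequality is strict exactly when $d\geq2$ and $n\geq d+3$.

\item Section~\ref{sec:count} uses only two properties of the set $A=\{1,d+2,2d+3,\ldots\}$: it contains $1$, and it meets every interval of $d+1$ consecutive positive integers. Hence Theorem~\ref{thm:ineq} holds for every set $A$ with these properties, with $\md'_d(\la)$ replaced by the number of parts of $\la$ outside $A$.
\end{enumerate}

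\end{document}
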